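\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{applemma}{Lemma}[section]
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ui}{\mathsf{i}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dA}{\mathrm{d}A}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}^2}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Peak sections on punctured Riemann surfaces]{Peak sections for semipositive line bundles on punctured Riemann surfaces: spectral gap and Bergman kernel expansion}
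\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorems of Liu and Zielinski on the spectral gap and on the full expansion of the Bergman kernel function for a semipositive line bundle over a punctured Riemann surface. The gap comes from a finite difference inequality. The expansion, at zeros of the curvature as well as near the punctures, comes from a single peak section at each point. The smoothness of the coefficients and the estimates for derivatives follow formally from the uniform expansion.
\end{abstract}

\keywords{Riemann surface; Bergman kernel; semipositive line bundle; spectral gap; peak section}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove by elementary means the Bergman kernel expansion of Liu and Zielinski \cite[Theorem 1.2.2]{LZ} for high powers of a semipositive line bundle on a punctured Riemann surface, together with the spectral gap \cite[Theorem 1.2.1]{LZ} on which it rests. Both theorems are obtained in full. The off-diagonal estimates of \cite{LZ} and the applications to random zeros are not treated here.

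On a compact Riemann surface, the expansion at a zero of the curvature is due to Marinescu and Savale \cite{MS}. They derive the gap from the Rothschild--Stein subelliptic estimate and then use analytic localization \cite{MM}. For positive bundles on punctured surfaces, Auvray, Ma and Marinescu \cite{AMM} compare the Bergman kernel with that of the punctured disc by means of weighted elliptic estimates. The proof in \cite{LZ} combines these two works. It involves finite propagation speed, an extension of the local geometry to the plane, and Sobolev estimates for resolvents depending on parameters. Recently Chiang \cite{Ch} obtained expansions near certain degenerate points in every dimension, using the Helffer--Sj\"ostrand formula and off-diagonal resolvent estimates.

Our argument needs none of these tools. Apart from basic complex and functional analysis, it uses the Lichnerowicz formula \eqref{eq:lich}, essential self-adjointness on complete manifolds, and the interpolation inequality \eqref{eq:interp}.

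The method is that of Tian's peak sections \cite{Ti}, in the form of approximate reproducing kernels given to it by Berman, Berndtsson and Sj\"ostrand \cite{BBS}. The closest precedent is the work of Hezari, Kelleher, Seto and Xu \cite{HKSX}, who treat positive bundles by perturbing the Bargmann--Fock kernel on a shrinking ball. Their computation relies on Gaussian integrals of polynomials. At a zero of the curvature the model kernel is in general not explicit, and polynomials need not be square integrable. We show that a single property of the model suffices: its Bergman projection preserves rapid decay. Moreover, we never differentiate the construction with respect to the base point, because Lemma \ref{lem:auto} makes this unnecessary.

Several other ingredients have a history. The passage to a scalar Schr\"odinger operator, and decay estimates of Agmon type for weighted Bergman kernels on $\C$, go back to Christ \cite{Chr}; see also \cite{DA}. Lemma \ref{lem:scalar} is an easy case of the Fefferman--Phong uncertainty principle \cite{Fe}. Writing a Bergman kernel as the projection of a radial bump function is a device of Kerzman \cite{Ke}. Near the punctures we adapt the constant curvature arguments of C.-J.~Liu \cite{Liu} and Berman \cite{Be} to a disc of shrinking radius.

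We now describe the setting and state the two theorems.

\subsection{Geometric setting}\label{ss:setting}

Let $\Sigma=\overline\Sigma\setminus\{a_1,\dots,a_N\}$, where $\overline\Sigma$ is a compact Riemann surface, and let $\omega_\Sigma$ be a Hermitian form on $\Sigma$. Let $L\to\overline\Sigma$ be a holomorphic line bundle with a metric $h$ that is smooth over $\Sigma$. Denote its Chern curvature by $R^L$ and put $\cc=\ui R^L/\omega_\Sigma$. The hypotheses, those of \cite{LZ}, are as follows.
\begin{itemize}
\item[($\alpha$)] Each $a_j$ is the origin of a coordinate $z_j$ on an open neighbourhood $V_j\cup\{a_j\}$, where $|z_j|<1$ and $L$ has a holomorphic frame $\mathbf 1$ with $|\mathbf 1|^2_h=\bigl|\log|z_j|^2\bigr|$.
\item[($\beta$)] We have $\cc\geqslant0$ on $\Sigma$ and $\cc=1$ on each $V_j$, and the vanishing order $\ord_x\cc$ is finite at every $x\in\Sigma$.
\end{itemize}
Thus $\omega_\Sigma$ is the Poincar\'e metric on $V_j$, and $\Sigma$ is complete. The integer $\rho_x=2+\ord_x\cc$ is even because $\cc\geqslant 0$. It is upper semicontinuous and equals $2$ near the punctures, so it has a maximum $\rho_\Sigma$. Put $\Sigma_\rho=\{x:\rho_x=\rho\}$. We also fix a Hermitian holomorphic line bundle $E\to\Sigma$ which is trivial, with the trivial metric, on each $V_j$.

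Let $H_p$ be the space of $\cL$ holomorphic sections of $L^p\otimes E$ on $\Sigma$, and let $\{S^p_i\}$ be an orthonormal basis of it. The Bergman kernel function is
\[
B_p(x)=\sum_i|S^p_i(x)|^2=\sup\bigl\{|s(x)|^2: s\in H_p,\ \|s\|\leqslant1\bigr\}.
\]
On $L^p\otimes E$-valued forms, set $D_p=\sqrt2(\db+\db^*)$ and $\square_p=\frac12D_p^2$. By completeness, $\square_p$ is essentially self-adjoint on compactly supported forms \cite{Che}, and the same symbol denotes its closure.

For $x\in\Sigma_\rho$, let $R=j^{\rho-2}_xR^L$ be the leading homogeneous Taylor term of $R^L$ at $x$. It is a form on $T_x\Sigma\cong\C$, and it is the same in all coordinates that agree to first order. The model kernel $B^R$ is the Bergman kernel of the trivial line bundle on the Euclidean plane $T_x\Sigma$, equipped with a unitary connection of curvature $R$. Any two such connections are gauge equivalent. So if $\phi_0$ is real, $\phi_0(0)=0$ and $\ui R=\Delta\phi_0\,\dA$, then
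\begin{equation}\label{eq:modelB}
B^R(0,0)=\sup\Bigl\{|F(0)|^2: F\text{ entire},\ \int_\C|F|^2e^{-2\phi_0}\dA\leqslant1\Bigr\}.
\end{equation}
Here $\dA$ is Lebesgue measure and $\Delta=4\partial_z\partial_{\bar z}$.

\subsection{Spectral gap and expansion of the Bergman kernel function}

\begin{theorem}[Spectral gap]\label{thm:gap}
There are $C_1,C_2>0$ such that, for all $p\in\N$ and with $\lambda_p=C_1p^{2/\rho_\Sigma}-C_2$:
\begin{enumerate}[label=(\roman*)]
\item $\|D_pv\|^2\geqslant2\lambda_p\|v\|^2$ for all $v\in\Omega^{0,1}_{\mathrm c}(\Sigma,L^p\otimes E)$;
\item $\Spec(\square_p)\subset\{0\}\cup[\lambda_p,+\infty[$.
\end{enumerate}
For large $p$, the $\cL$-Dolbeault cohomology group $H^1_{(2)}(\Sigma,L^p\otimes E)$ vanishes.
\end{theorem}

The proof is in Subsection \ref{ss:gap}. The main result is the following.

\begin{theorem}[Expansion of the Bergman kernel function]\label{thm:main}\leavevmode
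\begin{enumerate}[label=(\roman*)]
\item Let $\rho\in\{2,4,\dots,\rho_\Sigma\}$. There are real functions $b_0,b_1,\dots$ on $\Sigma_\rho$ with the following property. For every smooth path $W:[0,1]\to\Sigma$ with image in $\Sigma_\rho$, the functions $b_r\circ W$ are smooth, and for all $k,\ell\in\N$,
\begin{equation}\label{eq:main}
\Bigl\|\Bigl(B_p-p^{2/\rho}\sum_{r=0}^kb_r\,p^{-2r/\rho}\Bigr)\circ W\Bigr\|_{\cC^\ell([0,1])}=\cO(p^{-2k/\rho}).
\end{equation}
The leading coefficient is $b_0(x)=B^{j_x^{\rho-2}R^L}(0,0)>0$.
\item Let $\gamma\in\,]0,\frac12[$ and $r_0,r_1\in\,]0,1[$, with the closed disc $\{|z_j|\leqslant r_0\}$ contained in the chart of $(\alpha)$. For each $\ell\in\N$ there is $c>0$ such that
\begin{equation}\label{eq:cusp}
B_p=\frac{p-1}{2\pi}+\cO\bigl(e^{-cp^{1-2\gamma}}\bigr)\quad\text{on }\{r_1e^{-p^\gamma}\leqslant|z_j|\leqslant r_0\},
\end{equation}
in the $\cC^\ell$-norm defined by $\omega_\Sigma$.
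\end{enumerate}
\end{theorem}

In \cite{LZ}, part (ii) is stated for $r_0=1/6$ and with the weaker error $\cO(p^{-m})$ for every $m$. We prove (ii) in Section \ref{s:cusp} and (i) in Section \ref{s:interior}.

Throughout, $\chi:\C\to[0,1]$ is a smooth radial function, equal to $1$ on $\{|z|\leqslant\frac12\}$ and supported in $\{|z|<1\}$. We write $\chi_r=\chi(\cdot/r)$ and $\jz=1+|z|$.

\section{Spectral gap of the Kodaira Laplacian}

In this section we reduce Theorem \ref{thm:gap} to an inequality for real functions and prove that inequality. We then record two lemmas used in both parts of Theorem \ref{thm:main}.

\subsection{Reduction to a scalar inequality}

Let $F$ be a Hermitian holomorphic line bundle on a Riemann surface with Hermitian form $\omega$ and Gauss curvature $K$. For a compactly supported $F$-valued $(0,1)$-form $v$, the Lichnerowicz formula \cite[Theorem 1.4.7]{MM} reads
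\begin{equation}\label{eq:lich}
2\|\db^*v\|^2=\|\nabla v\|^2+\int|v|^2\,(\ui R^F+K\omega).
\end{equation}
The function $g=|v|$ is Lipschitz, and $|\mathrm dg|\leqslant|\nabla v|$ almost everywhere since $\nabla$ is unitary. Therefore
\begin{equation}\label{eq:kato}
2\|\db^*v\|^2\geqslant\int|\mathrm dg|^2\,\omega+\int g^2\,(\ui R^F+K\omega).
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $n\in\N$ and $t,\mu>0$, let $\xi\in\C$ be a unit vector, and let $\Omega,\Omega'\subset\C$ be open sets with $\Omega+[0,nt]\xi\subset\Omega'$. Let $q\geqslant0$ be smooth on $\Omega'$, with $|\partial_\xi^nq|\geqslant\mu$. Then every real Lipschitz function $g$ on $\Omega'$ satisfies
\[
t^{-2}\int_\Omega g^2\,\dA\leqslant C(n,\mu)\int_{\Omega'}\bigl(|\nabla g|^2+t^{-n-2}q\,g^2\bigr)\dA .
\]
\end{lemma}

\begin{proof}
Let $z\in\Omega$. The finite difference $\sum_{j=0}^n(-1)^{n-j}\binom nj q(z+jt\xi)$ equals a value of $t^n\partial_\xi^nq$. Hence $q(z+jt\xi)\geqslant2^{-n}\mu t^n$ for some $j\in\{0,\dots,n\}$. Comparing $g(z)$ with $g(z+jt\xi)$ for this $j$, we get, for almost every $z$,
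\[
g(z)^2\leqslant\frac{2^{n+1}}{\mu t^n}\sum_{j=0}^n(qg^2)(z+jt\xi)+2nt\int_0^{nt}|\nabla g(z+s\xi)|^2\,\mathrm ds .
\]
Now integrate over $\Omega$.
\end{proof}

\subsection{Spectral gap: proof of Theorem \ref{thm:gap}}\label{ss:gap}

Let $g$ be a real Lipschitz function on $\Sigma$ with compact support, and put $Q_p(g)=\int_\Sigma(|\mathrm dg|^2+p\,\cc\, g^2)\,\omega_\Sigma$. Given $x\in\Sigma$, set $n=\rho_x-2$. There are a coordinate disc centred at $x$ and a direction $\xi$ such that $|\partial_\xi^n\cc|$ has a positive lower bound on the disc. Let $\Omega_x$ be the concentric disc of half the radius. For large $p$, Lemma \ref{lem:scalar} with $t=p^{-1/\rho_x}$ gives
\[
p^{2/\rho_x}\int_{\Omega_x}g^2\,\omega_\Sigma\leqslant C_xQ_p(g).
\]
Finitely many $\Omega_x$ cover the compact set $\{\cc\leqslant\frac12\}$, and the integral of $pg^2$ over its complement is at most $2Q_p(g)$. Summing, we find $p^{2/\rho_\Sigma}\|g\|^2\leqslant CQ_p(g)$ for large $p$. The functions $K$ and $\ui R^E/\omega_\Sigma$ are constant near the punctures, hence bounded. So \eqref{eq:kato} with $F=L^p\otimes E$ yields
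\begin{equation}\label{eq:coercive}
\|\db^*v\|^2\geqslant\bigl(C_1p^{2/\rho_\Sigma}-C_2\bigr)\|v\|^2
\end{equation}
for large $p$, and for all $p$ after increasing $C_2$. This is (i).

Let $A$ be the closure of $\db^*$ on $\Omega^{0,1}_{\mathrm c}$, so that $A^*$ is the maximal extension of $\db$. The operator $AA^*\oplus A^*A$ is self-adjoint and agrees with $\square_p$ on compactly supported forms, so it equals $\square_p$. By \eqref{eq:coercive} we have $A^*A\geqslant\lambda_p$. Since $AA^*$ and $A^*A$ have the same nonzero spectrum, (ii) follows. If $\lambda_p>0$, then $A^*$ is onto, which means that $H^1_{(2)}(\Sigma,L^p\otimes E)=0$. \qed

\subsection{Two estimates for the Bergman kernel function}

From now on $p$ is so large that $\lambda_p\geqslant1$. The first lemma reads off $B_p(x)$ from any section that is almost holomorphic and almost reproduces the value at $x$.

\begin{lemma}\label{lem:peak}
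Identify $(L^p\otimes E)_x$ isometrically with $\C$. Let $\sigma$ be a smooth compactly supported section of $L^p\otimes E$ such that $|\langle s,\sigma\rangle-s(x)|\leqslant\varepsilon\|s\|$ for all $s\in H_p$. Then
\[
\bigl|\sqrt{B_p(x)}-\|\sigma\|\bigr|\leqslant\varepsilon+\|\db\sigma\|.
\]
\end{lemma}

\begin{proof}
Let $\sigma'$ be the orthogonal projection of $\sigma$ to $H_p$. The functionals $s\mapsto\langle s,\sigma\rangle$ and $s\mapsto s(x)$ on $H_p$ have norms $\|\sigma'\|$ and $\sqrt{B_p(x)}$, so these two numbers differ by at most $\varepsilon$. By Theorem \ref{thm:gap}(ii), $\|\sigma-\sigma'\|^2\leqslant\langle\square_p\sigma,\sigma\rangle=\|\db\sigma\|^2$.
\end{proof}

For derivatives, a crude bound will be enough.

\begin{lemma}\label{lem:cauchy}
On a coordinate disc $\{|w-w_0|\leqslant1/p\}$ in $\Sigma$, let $L^p\otimes E$ have a holomorphic frame of norm $e^{-\Phi}$. Suppose that on this disc $\omega_\Sigma\geqslant M^{-1}\dA$ and the derivatives of $\Phi$ of orders $1,\dots,\ell+1$ are bounded by $Mp$. Then the partial derivatives of $B_p$ of order $\ell$ at $w_0$ are bounded by $C(M,\ell)\,p^{\ell+2}$.
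\end{lemma}

\begin{proof}
Scale the frame so that $\Phi(w_0)=0$. Then $|\Phi|\leqslant C$ on the disc. If $S$ is the coefficient of $s\in H_p$ in this frame, Cauchy's estimates give $|S^{(n)}(w_0)|\leqslant Cp^{n+1}\|s\|$. Equivalently, the coefficients $S_i$ of an orthonormal basis satisfy $\sum_i|S_i^{(n)}(w_0)|^2\leqslant C^2p^{2n+2}$. Apply the Leibniz rule and the Cauchy--Schwarz inequality to $B_p=e^{-2\Phi}\sum_i|S_i|^2$.
\end{proof}

\section{Bergman kernel function near the punctures}\label{s:cusp}

In this section we prove Theorem \ref{thm:main}(ii). Each point of the annulus is the centre of an embedded hyperbolic disc of radius comparable to $p^{-\gamma}$, which is much larger than $p^{-1/2}$. On this disc the data are radial, so a cut-off constant serves as peak section.

\subsection{The uniform estimate}

Let $x$ satisfy $r_1e^{-p^\gamma}\leqslant|z_j(x)|\leqslant r_0$. Write $z_j=e^{\ui\tau}$ and choose a value $\tau_0$ of $\tau$ at $x$. Then $y_0=\operatorname{Im}\tau_0$ satisfies $0<y_0\leqslant Cp^\gamma$. Put
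\[
w=\frac{\tau-\tau_0}{\tau-\bar\tau_0},\qquad e_L=\frac{\sqrt{2y_0}}{\tau-\bar\tau_0}\,\mathbf 1 .
\]
For $|w|\leqslant\frac12$ we have $|\tau-\tau_0|=2y_0|w|/|1-w|\leqslant4y_0|w|$. Take $r=\delta p^{-\gamma}$, with $\delta>0$ small and independent of $x$ and $p$. On $\{|w|\leqslant r\}$ we then have $|\tau-\tau_0|\leqslant C\delta<\pi$ and $|z_j|\leqslant r_0e^{C\delta}$, so this disc embeds in $V_j$. Since $|\mathbf 1|_h^2=2\operatorname{Im}\tau$ and $\omega_\Sigma=\ui R^L$ there,
\begin{equation}\label{eq:hyp}
|e_L|_h^2=1-|w|^2,\qquad\omega_\Sigma=2(1-|w|^2)^{-2}\dA .
\end{equation}

The radial measure $\mathrm d\nu=2(1-|w|^2)^{p-2}\dA$ gives the annulus $\{a<|w|<1\}$ the mass $\frac{2\pi}{p-1}(1-a^2)^{p-1}$. Hence, with $\varepsilon_p=(1-r^2/4)^{p-1}\leqslant e^{-cp^{1-2\gamma}}$,
\[
I_n:=\int\chi_r^n\,\mathrm d\nu=\frac{2\pi}{p-1}\bigl(1+\cO(\varepsilon_p)\bigr),\qquad n=1,2 .
\]
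Let $\sigma=I_1^{-1}\chi_r(w)\,e_L^p$. By the mean value property, $\langle s,\sigma\rangle=s(x)$ for all $s\in H_p$. Moreover,
\[
\|\sigma\|^2=\frac{I_2}{I_1^2}=\frac{p-1}{2\pi}\bigl(1+\cO(\varepsilon_p)\bigr),\qquad\|\db\sigma\|^2\leqslant Cp^2\varepsilon_p ,
\]
where we used that $\int|\nabla\chi_r|^2\dA$ does not depend on $r$. Lemma \ref{lem:peak} now gives \eqref{eq:cusp} for $\ell=0$.

\subsection{Derivatives: proof of Theorem \ref{thm:main}(ii)}

On the disc $\{|w|\leqslant1/p\}$ we have $|\tau-\tau_0|\leqslant Cp^{\gamma-1}$. For large $p$, this disc therefore lies in an annulus of the same type with a slightly larger $r_0$ and a smaller $r_1$. Consider $G=B_p-\frac{p-1}{2\pi}$ as a function of $pw$ on the closed unit disc. The case $\ell=0$ gives $\|G\|_{\cC^0}=\cO(e^{-cp^{1-2\gamma}})$. Lemma \ref{lem:cauchy} and \eqref{eq:hyp} give $\|G\|_{\cC^{2\ell}}=\cO(p^2)$. By \eqref{eq:interp}, the $w$-derivatives of $G$ of order at most $\ell$ at $w=0$ are $\cO(p^{\ell+1}e^{-cp^{1-2\gamma}/2})$. The metric \eqref{eq:hyp} does not depend on $x$ or $p$, so the covariant derivatives obey the same bound. \qed

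\section{Bergman kernel expansion at points of finite type}\label{s:interior}

In this section we prove Theorem \ref{thm:main}(i). We rescale around a point, establish the required decay property of the limiting model, and build the peak section by a recursion. Fix $\rho$ and a compact set $X\subset\Sigma_\rho$. All constants are uniform in $x\in X$.

\subsection{Local weights and rescaling}

Cover $X$ by finitely many charts with holomorphic frames of $L$ and $E$. Given $x\in X$, an affine change of coordinate and a scaling of the frames give $w,e_L,e_E$ with $w(x)=0$ and
\[
|e_L|^2=e^{-2\phi},\qquad|e_E|^2\,\omega_\Sigma=e^{-2\psi}\dA,\qquad|e_E(x)|=1,\quad\psi(0)=0 .
\]
As $\Delta\phi\,\dA=\ui R^L$ vanishes to order $\rho-2$ at $0$, the Taylor polynomial of $\phi$ of degree $\rho-1$ is harmonic. We remove it by multiplying $e_L$ by the exponential of a holomorphic polynomial. Then
\[
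\phi=\phi_0+\cO(|w|^{\rho+1}),\qquad\Delta\phi_0\,\dA=\ui\, j^{\rho-2}_xR^L\geqslant0,
\]
where $\phi_0$ is a real homogeneous polynomial of the even degree $\rho$. Each derivative of $\phi$ and $\psi$ is uniformly bounded on a fixed disc. The norm of $j_x^{\rho-2}R^L$ is continuous and positive on $X$. So there is $\mu>0$ such that, for each $x\in X$ and some unit vector $\xi$,
\begin{equation}\label{eq:mu}
\partial_\xi^{\rho-2}\Delta\phi_0\equiv(\rho-2)!\,\Delta\phi_0(\xi)\geqslant\mu .
\end{equation}

Set $t=p^{-1/\rho}$, $z=w/t$ and $R=t^{-1/(\rho+1)}$. For large $p$ we have $R\geqslant2$, the disc $\{|z|\leqslant R\}$ lies in the chart, and
\begin{equation}\label{eq:density}
|e_L^p\otimes e_E|^2\,\omega_\Sigma=t^2M_t(z)\,e^{-2\phi_0(z)}\dA(z),\qquad M_t(z)=e^{2\phi_0(z)-2t^{-\rho}\phi(tz)-2\psi(tz)} .
\end{equation}
The quantity $\eta=t\jz^{\rho+1}$ is bounded on this disc. Taylor's formula gives $\log M_t=\sum_{j=1}^kt^jq_j+\cO(\eta^{k+1})$, where $q_j$ is a sum of two homogeneous polynomials, of degrees $\rho+j$ and $j$. In particular $t^jq_j=\cO(\eta^j)$. Exponentiating, we obtain for every $k$ and for $|z|\leqslant R$
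\begin{equation}\label{eq:taylor}
C^{-1}\leqslant M_t\leqslant C,\qquad M_t=\sum_{j=0}^kt^jm_j+\cO\bigl(t^{k+1}\jz^{(k+1)(\rho+1)}\bigr).
\end{equation}
Here $m_0=1$, and $m_j$ is a polynomial with uniformly bounded coefficients such that $m_j(-z)=(-1)^jm_j(z)$.

\subsection{The model operator on $\C$}

Let $\cH=\cL(\C,e^{-2\phi_0}\dA)$, with inner product $\langle\cdot,\cdot\rangle_0$, and let $P$ be the orthogonal projection onto the entire functions in $\cH$. Let $T$ be the closure of $-\partial_z+2(\partial_z\phi_0)$ on $\cC^\infty_{\mathrm c}(\C)$. Then $T^*$ is $\partial_{\bar z}$ on its maximal domain, and $\ker T^*$ is the range of $P$.

Apply \eqref{eq:kato} on the flat plane to the form $v\,\mathrm d\bar z$, with $v\in\cC^\infty_{\mathrm c}(\C)$. With $g=|v|e^{-\phi_0}$, it reads $4\|Tv\|_0^2\geqslant\int(|\nabla g|^2+\Delta\phi_0\,g^2)\dA$. By \eqref{eq:mu} and Lemma \ref{lem:scalar}, taken with $\Omega=\Omega'=\C$ and step $1$, there is $c_0>0$ such that
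\begin{equation}\label{eq:modelgap}
\|Tv\|_0\geqslant c_0\|v\|_0,\qquad v\in\Dom T .
\end{equation}
So $T$ is injective with closed range, and each $g\in\cH$ can be written as $g=Pg+Tv$ with a unique $v$. Call $g$ \emph{rapidly decreasing} if $\jz^ng\in\cH$ for all $n$.

\begin{lemma}\label{lem:decay}
If $g$ is rapidly decreasing and $g=u+Tv$ with $u=Pg$, then $u$ and $v$ are rapidly decreasing, and
\[
\|\jz^nu\|_0+\|\jz^nv\|_0\leqslant C(n,c_0)\,\|\jz^ng\|_0\qquad(n\in\N).
\]
\end{lemma}

\begin{proof}
For $\Lambda>0$ let $\theta=\bigl(1+4n/c_0+\min(|z|,\Lambda)\bigr)^n$. This function is bounded and Lipschitz, and $|\partial_z\theta|\leqslant\frac{c_0}4\theta$. Multiplication by $\theta$ preserves $\Dom T$, and $T(\theta v)=\theta Tv-(\partial_z\theta)v$. Since $u$ is orthogonal to $T(\theta^2v)=\theta^2(g-u)-2\theta(\partial_z\theta)v$, we have
\[
\|\theta u\|_0\leqslant\|\theta g\|_0+\tfrac{c_0}2\|\theta v\|_0 .
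\]
On the other hand, \eqref{eq:modelgap} gives
\[
c_0\|\theta v\|_0\leqslant\|T(\theta v)\|_0\leqslant\|\theta g\|_0+\|\theta u\|_0+\tfrac{c_0}4\|\theta v\|_0 .
\]
Hence $c_0\|\theta v\|_0\leqslant8\|\theta g\|_0$ and $\|\theta u\|_0\leqslant5\|\theta g\|_0$. Let $\Lambda\to\infty$.
\end{proof}

Put $f=\chi e^{2\phi_0}/\int\chi\,\dA$. By the mean value property,
\begin{equation}\label{eq:mean}
\langle S,f\rangle_0=S(0)\quad\text{whenever $S$ is holomorphic on the unit disc.}
\end{equation}

\begin{lemma}\label{lem:positive}
We have $(Pf)(0)=B^{j_x^{\rho-2}R^L}(0,0)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:mean}, $Pf$ represents evaluation at $0$ on the range of $P$. So $(Pf)(0)=\|Pf\|_0^2$ is the supremum in \eqref{eq:modelB}, and it remains to show that $Pf\neq0$.

We use H\"ormander's classical construction. By \eqref{eq:modelgap}, $T^*$ is onto, so there is $y\in\cH$ with $\partial_{\bar z}y=z^{-1}\partial_{\bar z}\chi$. The function $F=\chi-zy$ is entire, $F(0)=1$, and $F/\jz\in\cH$. If $Pf=0$, then $f=Tv$ for some $v$, and for $\Lambda\geqslant2$
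\[
1=\langle\chi_\Lambda F,f\rangle_0=\langle F\,\partial_{\bar z}\chi_\Lambda,v\rangle_0 .
\]
But $\partial_{\bar z}\chi_\Lambda$ is bounded by $C/\jz$ and vanishes for $|z|\leqslant\Lambda/2$. The right side therefore tends to $0$ as $\Lambda\to\infty$, a contradiction.
\end{proof}

\subsection{The peak section and the uniform expansion}

Define entire functions $u_j$ by
\begin{equation}\label{eq:rec}
u_0=Pf,\qquad u_j=-P\sum_{i=1}^jm_iu_{j-i}\quad(j\geqslant1).
\end{equation}
By Lemma \ref{lem:decay} and induction, the $u_j$ are rapidly decreasing, and there are rapidly decreasing $v_j\in\Dom T$ such that
\begin{equation}\label{eq:rec2}
\sum_{i=0}^jm_iu_{j-i}=\delta_{j0}f-Tv_j .
\end{equation}
All their weighted norms are bounded uniformly in $x$, and so is $u_j(0)=\langle u_j,f\rangle_0$. Since $\phi_0$ is even, $P$ commutes with the reflection $z\mapsto-z$. As $f$ is even, \eqref{eq:rec} gives $u_j(-z)=(-1)^ju_j(z)$. In particular,
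\begin{equation}\label{eq:odd}
u_j(0)=0\quad\text{for odd }j .
\end{equation}

\begin{proposition}\label{prop:C0}
For every $k\in\N$, uniformly in $x\in X$,
\[
B_p(x)=t^{-2}\sum_{j=0}^ku_j(0)\,t^j+\cO(t^{k-1}).
\]
\end{proposition}

\begin{proof}
Put $U=\sum_{j\leqslant k}t^ju_j$ and $V=\sum_{j\leqslant k}t^jv_j$. Write $\|\cdot\|_{0,R}$ for the norm of $\cH$ restricted to $\{|z|<R\}$. By \eqref{eq:taylor}, \eqref{eq:rec2} and the rapid decrease of the $u_j$,
\[
\|M_tU-f+TV\|_{0,R}=\cO(t^{k+1}).
\]
Since $R$ is a negative power of $t$, the norms of $U$ and $V$ over $\{|z|\geqslant R/2\}$ are $\cO(t^n)$ for every $n$. Let $S$ be holomorphic on $\{|z|<R\}$, and let $\zeta$ be either $\chi_R$ or $\chi_R^2$. Then \eqref{eq:mean} gives
\begin{equation}\label{eq:repro}
\begin{split}
\langle\zeta S,M_tU\rangle_0&=\langle\zeta S,f\rangle_0-\langle S\,\partial_{\bar z}\zeta,V\rangle_0+\cO(t^{k+1})\|S\|_{0,R}\\
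&=S(0)+\cO(t^{k+1})\|S\|_{0,R}.
\end{split}
\end{equation}

Now take $\sigma=t^{-2}\chi_R(z)\,U(z)\,e_L^p\otimes e_E$. If $s\in H_p$ equals $S(z)\,e_L^p\otimes e_E$ in the chart, then $\|S\|_{0,R}\leqslant Ct^{-1}\|s\|$ by \eqref{eq:density} and \eqref{eq:taylor}. Using \eqref{eq:repro} first for this $S$ and then for $S=U$, we obtain
\begin{align*}
\langle s,\sigma\rangle&=\langle\chi_RS,M_tU\rangle_0=s(x)+\cO(t^k)\|s\|,\\
\|\sigma\|^2&=t^{-2}\langle\chi_R^2U,M_tU\rangle_0=t^{-2}U(0)+\cO(t^{k-1}).
\end{align*}
As $U$ is holomorphic, $\db\sigma$ is supported in $\{R/2\leqslant|z|\leqslant R\}$, and $\|\db\sigma\|=\cO(t^n)$ for every $n$. Lemma \ref{lem:peak} gives $\sqrt{B_p(x)}=\|\sigma\|+\cO(t^k)$. Since $\|\sigma\|=\cO(t^{-1})$, squaring proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}

Set $b_r(x)=u_{2r}(0)$. Proposition \ref{prop:C0} at order $2k+1$, together with \eqref{eq:odd}, gives
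\[
p^{-2/\rho}B_p=\sum_{r=0}^kb_r\,p^{-2r/\rho}+\cO\bigl(p^{-2(k+1)/\rho}\bigr)\quad\text{uniformly on }X .
\]
The $b_r$ are bounded on $X$. Being determined by $B_p$, they are real and independent of all choices. Lemma \ref{lem:positive} identifies $b_0$ and shows that it is positive.

Take $X=W([0,1])$ and $F_p=p^{-2/\rho}B_p\circ W$. Lemma \ref{lem:cauchy}, applied in finitely many fixed charts, gives $\|F_p\|_{\cC^\ell}=\cO(p^{\ell+2})$ for all $\ell$. By Lemma \ref{lem:auto} below, with $\alpha=2/\rho$, the functions $b_r\circ W$ are smooth and \eqref{eq:main} holds. \qed

\appendix
\numberwithin{equation}{section}
\section{Differentiating a uniform asymptotic expansion}

On a compact interval or a closed disc, every smooth function $G$ satisfies the Landau--Kolmogorov inequality \cite[Theorem A.5]{Ho}
\begin{equation}\label{eq:interp}
\|G\|_{\cC^\ell}\leqslant C_\ell\,\|G\|_{\cC^0}^{1/2}\,\|G\|_{\cC^{2\ell}}^{1/2}.
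\end{equation}
It is a standard way to differentiate an expansion whose coefficients are known to be smooth. The next lemma shows that their smoothness need not be assumed. Its proof combines Richardson extrapolation with Bernstein's dyadic argument from approximation theory.

\begin{applemma}\label{lem:auto}
Let $\alpha>0$, and let $F_p\in\cC^\infty([0,1])$ be such that, for each $\ell$, the norm $\|F_p\|_{\cC^\ell}$ grows at most polynomially in $p\in\N$. Suppose that there are bounded functions $\beta_r$ such that, for every $k$,
\begin{equation}\label{eq:exp}
F_p=\sum_{r=0}^k\beta_r\,p^{-r\alpha}+\cO\bigl(p^{-(k+1)\alpha}\bigr)
\end{equation}
uniformly on $[0,1]$. Then all $\beta_r$ are smooth, and \eqref{eq:exp} holds in every $\cC^\ell$-norm.
\end{applemma}

\begin{proof}
Fix $\ell$. Choose $M\geqslant0$ with $\|F_p\|_{\cC^{2\ell}}=\cO(p^M)$, and then $k$ with $(k+1)\alpha>M$. By the Vandermonde determinant, there are numbers $\kappa_0,\dots,\kappa_k$ with $\sum_i\kappa_i2^{-ir\alpha}=\delta_{r0}$ for $0\leqslant r\leqslant k$. The smooth functions $G_n=\sum_i\kappa_iF_{2^{n+i}}$ satisfy
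\[
\|G_n-\beta_0\|_{\cC^0}=\cO\bigl(2^{-n(k+1)\alpha}\bigr),\qquad\|G_n\|_{\cC^{2\ell}}=\cO(2^{nM}).
\]
By \eqref{eq:interp}, $\|G_{n+1}-G_n\|_{\cC^\ell}=\cO(2^{-n((k+1)\alpha-M)/2})$, which is summable. Hence $\beta_0\in\cC^\ell$ for every $\ell$. The sequence $p^\alpha(F_p-\beta_0)$ now satisfies the same hypotheses, so all $\beta_r$ are smooth by induction.

Finally, fix any $k$ and $\ell$, with $M$ as above. The remainder in \eqref{eq:exp} at an order $k'>k$ is $\cO(p^{-(k'+1)\alpha})$ in $\cC^0$ and $\cO(p^M)$ in $\cC^{2\ell}$. For $k'$ large, \eqref{eq:interp} shows that it is $\cO(p^{-(k+1)\alpha})$ in $\cC^\ell$. The terms $\beta_rp^{-r\alpha}$ with $k<r\leqslant k'$ obey the same bound.
\end{proof}

\end{document}
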